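\documentclass[11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mf{g}}
\newcommand{\alia}{\mf{A}}
\newcommand{\Gb}{G^\flat}
\newcommand{\tg}{\mathsf{T}}
\newcommand{\og}{\mathsf{O}}
\newcommand{\yg}{\mathsf{Y}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sHom}{\mc{H}om}
\newcommand{\sEnd}{\mc{E}nd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\title{Hereditary Automorphic Lie Algebras with Minimal Poles}
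\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group $G$ act on the projective line and, by inner automorphisms, on a simple Lie algebra $\g$. We prove that the resulting Automorphic Lie Algebra has a constant spectrum Cartan subalgebra generated by equivariant vectors of degree $|G|$. On a generic orbit these vectors have at most simple poles. The bound does not depend on $\g$ and is optimal. The Cartan subalgebra extends to a Chevalley normal form with an explicit $2$-cocycle and with root vectors of degree at most $5|G|$. For $\mf{sl}_n$ the last bound improves to $3|G|$, which is again optimal. Along the way we show that a polyhedral subgroup of a simple algebraic group lies in a connected subgroup of maximal rank whose simple factors have type $A_1,\dots,A_5$, $C_2$, $C_3$ or $D_4$.

\medskip
\noindent\textbf{AMS Subject Classification Numbers}\\ 13A50, 14H60, 17B65, 17B80, 20G20

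\medskip
\noindent\textbf{Key words}\\ Automorphic Lie Algebras, Cartan Subalgebras, Degree Bounds, Polyhedral Groups
\end{abstract}

\section{Introduction}

Fix a finite group $G$ of M\"obius transformations, an orbit $\Gamma\subset\cp$, and an action $\rho$ of $G$ on a simple complex Lie algebra $\g$. The equivariant rational maps $\cp\to\g$ that are regular outside $\Gamma$ form an Automorphic Lie Algebra $\alia$ \cite{LM}. Its elements are quotients $P/F^m$, where $F$ is the form of degree $|G|$ that vanishes on $\Gamma$ and $P$ is a $\g$-valued form of degree $m|G|$. These algebras supply Lax pairs for integrable equations, and there the size of $m$ matters as much as the abstract Lie structure.

Knibbeler, Lombardo and Sanders \cite{KLS} call $\alia$ \emph{hereditary} if it has a Cartan subalgebra with constant spectrum. Their main theorem gives a hereditary algebra a Chevalley normal form, governed by a $\{0,1\}$-valued $2$-cocycle on the root system. They show that the hypothesis forces $\rho$ to be inner, and they ask about the converse and about the values of the cocycle. They also find generators of degree $|G|$ for $\alia$ as a module over the automorphic functions. Their theorem does not bound the degrees in the normal form.

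Normal forms were computed for $\mf{sl}_2$ in \cite{LS}, and for $\mf{sl}_n$ with $\g^G=0$ in \cite{KLS17}. The most general construction known to us is Knibbeler's \cite{K}. It produces the normal form and the cocycle whenever $\rho$ extends to $\mathrm{PSL}_2(\C)$. The poles in that construction grow with $\g$: for the principal action on $\mf{sl}_n$ and a generic orbit, its Cartan subalgebra needs poles of order $n-1$. The local structure of $\alia$ is described by Kac coordinates in \cite{DKL}. The theory of equivariant bundles and parahoric group schemes \cite{BS,DH,PR} is a natural setting for the bare existence of a Cartan subalgebra, but we know of no degree bound that follows from it, and we do not use it.

We show that the poles need not grow at all. For every inner action and every orbit $\Gamma$, the algebra $\alia$ has a constant spectrum Cartan subalgebra all of whose generators have degree at most $|G|$ (Theorem \ref{thm:cartan}). For a generic orbit this means simple poles, even for $E_8$. We obtain a Chevalley normal form with root vectors of degree at most $5|G|$ and with an explicit cocycle (Theorem \ref{thm:main}). In particular, the hypothesis in the main theorem of \cite{KLS} holds for all inner actions. The bound for the Cartan subalgebra is optimal, and so is the bound $3|G|$ that we find for root vectors in type $A$ (Proposition \ref{prop:sharp}). We do not know whether the constant $5$ is optimal.

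The paper proceeds as follows. Section \ref{sec:groups} collects facts on polyhedral groups. Section \ref{sec:reduction} reduces the problem to a short list of actions on classical Lie algebras of rank at most five. For each of these, Section \ref{sec:extensions} writes the trivial bundle of the natural representation as an extension of two sums of equivariant line bundles. Section \ref{sec:cartan} splits the extension with minimal poles, and Section \ref{sec:normal} derives the normal form. An appendix lists the torsion elements needed for the exceptional types.

\section{Polyhedral Groups}\label{sec:groups}

Let $G\subset\mathrm{PSL}_2(\C)$ be finite, let $\Gb$ be its preimage in $\mathrm{SL}_2(\C)$, and let $U$ be the natural representation. We write $S^k=\Sym^kU$. The orbits with nontrivial stabilisers are called exceptional and denoted $\Gamma_i$, $i\in\Omega$. Choose $p_i\in\Gamma_i$ and a generator $\theta_i$ of its stabiliser, of order $\nu_i$. The Riemann--Hurwitz formula reads
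\begin{equation}\label{eq:RH}
\sum_{i\in\Omega}\big(|G|-|\Gamma_i|\big)=2|G|-2 .
\end{equation}
If $G$ is not cyclic then $\Omega=\{a,b,c\}$, and the choices can be made so that
\[G=\langle\theta_a,\theta_b,\theta_c\mid\theta_a^{\nu_a}=\theta_b^{\nu_b}=\theta_c^{\nu_c}=\theta_a\theta_b\theta_c=1\rangle .\]
The orders are $(n,2,2)$ for the dihedral groups, and $(3,3,2)$, $(4,3,2)$, $(5,3,2)$ for the tetrahedral, octahedral and icosahedral groups $\tg$, $\og$, $\yg$. Every finite dimensional $G$-module $M$ then satisfies
\begin{equation}\label{eq:serre}
\dim M^{\theta_a}+\dim M^{\theta_b}+\dim M^{\theta_c}=\dim M+2\dim M^G ,
\end{equation}
see \cite[Lemma 2.1]{KLS}. For $\yg$ this is due to Serre, cf.\ \cite[Lemma 1.3]{Lu}.

The Schur multiplier of $\Gb$ is trivial, so projective representations of $G$ lift to representations of $\Gb$. Irreducible representations have dimension at most two in the dihedral case. In the other cases they are as follows.
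\begin{itemize}
\item $\tg^\flat$ has three of dimension one, three of dimension two, and $S^2$.
\item $\og^\flat$ has $1$, $\sgn$, $U$, $U\otimes\sgn$, $S^2$, $S^2\otimes\sgn$, $S^3$, and the two-dimensional representation $Z$ of the symmetric group on three letters. Here $S^4=Z\oplus(S^2\otimes\sgn)$.
\item $\yg^\flat$ has $S^0,\dots,S^5$, the Galois conjugate $U'$ of $U$, $W'=\Sym^2U'$, and $U\otimes U'$. Here $\Sym^3U'=S^3$, $\Sym^4U'=S^4$, $S^6=W'\oplus(U\otimes U')$ and $S^8=S^4\oplus(U\otimes U')$.
\end{itemize}
Relative invariant forms are polynomials in the ground forms, which vanish on the exceptional orbits. The ground forms have degrees $12,20,30$ for $\yg$ and $6^-,8,12^-$ for $\og$. A superscript minus always indicates the character $\sgn$.

The line bundles $\mc O(k)$ on $\cp$ are $\Gb$-equivariant, and the canonical bundle is $\mc K=\mc O(-2)$. If a point $p$ has a stabiliser of order $\nu_p$ in $G$, then its stabiliser in $\Gb$ is cyclic of order $2\nu_p$ and acts faithfully on the fibre $\mc O(-1)_p$. We record a representation of this cyclic group by its \emph{weights} in $\Z/2\nu_p\Z$, normalised so that $\mc O(-k)_p$ has weight $k$. Then $S^n$ has weights $n,n-2,\dots,-n$, and $U'$ has weights $\pm7$. The character $\sgn$ has weight $\nu_p$ if $\nu_p$ is even, and weight $0$ otherwise.

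Finally, fix an orbit $\Gamma$. Put $\nu=|G|/|\Gamma|$ and let $D=\nu\Gamma$ be the divisor of $F$. The automorphic functions with poles in $\Gamma$ form a polynomial ring $T=\C[z]$, where $z$ has polar divisor $D$. We write $\alia^m$ for the space of elements of $\alia$ whose poles are bounded by $mD$. These are the elements of degree at most $m|G|$.

\section{Reduction to Subgroups of Maximal Rank}\label{sec:reduction}

From now on $H=\Int(\g)$ is the adjoint group and $\rho:G\to H$ is a homomorphism, not necessarily injective.

\begin{Definition}
We call $\rho$ \emph{primitive} if its image lies in no proper connected reductive subgroup of maximal rank in $H$.
\end{Definition}

The algebra $\g^G$ is reductive in $\g$. If it is nonzero then it contains a nonzero semisimple element, whose centraliser is a proper Levi subgroup containing $\rho(G)$. So a primitive $\rho$ has $\g^G=0$. In particular $G$ is not cyclic.

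\begin{Lemma}\label{lem:dihedral}
If $G$ is dihedral and $\rho$ is primitive, then $\g=\mf{sl}_2$.
\end{Lemma}
\begin{proof}
The involution $\theta_b$ acts on $\g^{\theta_a}$ without fixed vectors, hence as $-1$. So $\g^{\theta_a}$ is abelian, and it is the Lie algebra of a maximal torus containing $\rho(\theta_a)$. The element $\rho(\theta_b)$ represents $-1$ in the Weyl group. Therefore there are $N=\mathrm{rank}\,\g$ mutually orthogonal roots. They can be taken strongly orthogonal, since two orthogonal short roots whose sum is a root can be replaced by their sum and difference. The corresponding subgroup of type $A_1^N$ contains the torus and a representative of $-1$, so it contains $\rho(G)$. Hence $N=1$.
\end{proof}

For the exceptional types we use the following rigidity property.

\begin{Lemma}\label{lem:rigid}
Let $G$ be noncyclic and let $\rho,\rho':G\to H$ be such that $\rho(\theta_i)$ and $\rho'(\theta_i)$ are conjugate for each $i$. Suppose that, for one index, the preimage of this conjugacy class in the simply connected cover of $H$ is a single class. Then $\rho$ and $\rho'$ are conjugate.
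\end{Lemma}
\begin{proof}
We may assume that both maps take values in a compact form $H_c$, with simply connected cover $\tilde H_c$. For the two other indices $j$, lift $\rho(\theta_j)$ and $\rho'(\theta_j)$ to a common class $C_j\subset\tilde H_c$. The relation $\theta_a\theta_b\theta_c=1$ determines lifts of the third generator, and these lie in a common class by assumption. So $\rho$ and $\rho'$ come from points of
\[X=\{(g_a,g_b,g_c)\in C_a\times C_b\times C_c\mid g_ag_bg_c=1\}.\]
The moment map of a compact connected quasi-Hamiltonian space of a compact simply connected group has connected fibres \cite[Theorem 7.2]{AMM}. The set $X$ is such a fibre, for the fusion product of the three classes. It maps continuously to $\mathrm{Hom}(G,H_c)$, in which conjugacy classes are open because $G$ is finite \cite{W}. Hence its image lies in one class.
\end{proof}

Icosahedral subgroups in type $E$ were classified by Frey and Lusztig, see \cite{Fr,Lu}, and polyhedral subgroups of $G_2$ in \cite{KLO}. The counts in the next proof are known from these works in the cases they cover, and the use of \eqref{eq:serre} follows \cite{Lu}. What we need in addition is the position of the subgroups.

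\begin{Lemma}\label{lem:exceptional}
If $\g$ is of exceptional type, then no $\rho$ is primitive.
\end{Lemma}
\begin{proof}
By Lemma \ref{lem:dihedral} we may assume that $G$ is $\tg$, $\og$ or $\yg$. Suppose $\g^G=0$. Table \ref{tab:kac} in the appendix gives the minimum $\delta_n$ of $\dim\g^\theta$ over all $\theta\in H$ with $\theta^n=1$. It shows that $\delta_{\nu_a}+\delta_{\nu_b}+\delta_{\nu_c}\ge\dim\g$ in all cases. By \eqref{eq:serre} equality must hold, and each $\rho(\theta_i)$ must attain the minimum. The minimal classes of orders $2$ and $3$ are unique, and the appendix shows that Lemma \ref{lem:rigid} applies. So $\rho$ is determined up to conjugacy by the class of $\rho(\theta_a)$. The number of classes of homomorphisms with $\g^G=0$ is therefore at most
\[
\begin{array}{c|ccccc}
 &G_2&F_4&E_6&E_7&E_8\\\hline
\tg&1&0&0&0&0\\
\og&2&1&0&0&0\\
\yg&4&5&2&2&1
\end{array}
\]
It suffices to exhibit this many nonconjugate homomorphisms with $\g^G=0$ inside proper subgroups of maximal rank. We use the standard branching rules. In each case below $-1\in\Gb$ acts trivially on $\g$, and $\g^G=0$ follows from the Clebsch--Gordan formula and the lists in Section \ref{sec:groups}.

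For $G=\yg$ we separate the classes by the trace of $\theta_a$ on $\g$. Put $W=S^2$. The traces of $\theta_a$ on $W$ and $W'$ are the two numbers $(1\pm\sqrt5)/2$, and its trace on $S^4$ is $0$. For $A\in\{W,W'\}$ we write $t_A$ for the trace on $A$, and we set $t_U=t_W$ and $t_{U'}=t_{W'}$.

\emph{Type $G_2\supset A_1\tilde A_1$.} Here $\g=\Sym^2A\oplus\Sym^2B\oplus(A\otimes\Sym^3B)$ with $\dim A=\dim B=2$. For $\tg$ take $A=B=U$. For $\og$ take $B=U$ and $A\in\{U,U\otimes\sgn\}$. The traces of $\theta_a$ on the seven-dimensional module $\Sym^2B\oplus(A\otimes B)$ are then $3$ and $-1$. For $\yg$ take $A,B\in\{U,U'\}$. The trace on $\g$ is $2t_A+t_B$, which takes four values.

\emph{Type $F_4\supset A_2\tilde A_2$.} Here $\g$ is the sum of $\mf{sl}(A)$, $\mf{sl}(B)$, $A\otimes\Sym^2B^*$ and the dual of the last module, with $\dim A=\dim B=3$. For $\og$ take $A=B=S^2$. For $\yg$ take $A,B\in\{W,W'\}$. The trace is $3t_A+t_B$, which takes four irrational values. The fifth class lies in $B_4$, where $\g$ is the sum of $\Lambda^2\C^9$ and the spin module. Take $\C^9=S^4\oplus(U\otimes U')$. The spin module is then $S^3\otimes(U\oplus U')$, and the trace on $\g$ is $2$.

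\emph{Type $E_6\supset A_2^3$.} Here $\g$ is the sum of $\mf{sl}(A)$, $\mf{sl}(B)$, $\mf{sl}(C)$, $A\otimes B\otimes C$ and its dual. Take $(A,B,C)=(W,W,W')$ or $(W',W',W)$. The trace is $t_C$.

\emph{Type $E_7\supset A_2A_5$.} Here $\g$ is the sum of $\mf{sl}(A)$, $\mf{sl}(B)$, $A\otimes\Lambda^2B^*$ and its dual. Take $A\in\{W,W'\}$ and $B=S^5$, so that $\Lambda^2B=S^0\oplus S^4\oplus S^8$. The trace is $t_A$.

\emph{Type $E_8\supset A_4^2$.} Let both factors act through $S^4$. Then $\g$ is the sum of two copies of $\mf{sl}(S^4)$ and four copies of $S^4\otimes\Lambda^2S^4$, and $\Lambda^2S^4=S^2\oplus S^6$ does not contain $S^4$.
\end{proof}

\begin{Theorem}\label{thm:primitive}
A primitive $\rho$ is induced by a representation $V$ of $\Gb$ in the following list.
\begin{itemize}
\item[(A)] $\g=\mf{sl}(V)$ with $V$ irreducible. Either $\dim V=2$, or $V=S^2$ (for $\tg,\og,\yg$), or $V=S^3$ (for $\og,\yg$), or $V\in\{W',U\otimes U',S^4,S^5\}$ (for $\yg$).
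\item[(C)] $\g=\mf{sp}(V)$ with $V=S^3$ (for $\og,\yg$) or $V=S^5$ (for $\yg$).
\item[(D)] $\g=\mf{so}(V)$ with $V=S^2\oplus S^4$ (for $\og,\yg$) or $V=W'\oplus S^4$ (for $\yg$).
\end{itemize}
In cases (C) and (D) the bilinear form is $\Gb$-invariant.
\end{Theorem}
\begin{proof}
By the preceding lemmas $\g$ is $\mf{sl}(V)$, or $\mf{sp}(V)$ with $\dim V\ge4$, or $\mf{so}(V)$ with $\dim V\ge7$. Lift $\rho$ to a representation of $\Gb$ in $\mathrm{GL}(V)$, $\C^*\mathrm{Sp}(V)$ or $\C^*\mathrm{SO}(V)$. We are free to twist it by a character. In the first case $\g^G=0$ says that $V$ is irreducible, which gives (A).

In the other cases $G$ is $\tg$, $\og$ or $\yg$. An isotropic submodule would give a nonzero element of $\g^G$, and so would two isomorphic summands. Hence $V$ is an orthogonal sum of pairwise nonisomorphic, nondegenerate, irreducible submodules.

In the symplectic case a splitting of $V$ puts $\rho(G)$ in a product of two symplectic groups, which has maximal rank. So $V$ is irreducible. Among the irreducible modules of dimension at least four, only $S^3$ and $S^5$ carry a relatively invariant alternating form, namely the standard one. This gives (C).

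In the orthogonal case, consider the character by which $\Gb$ scales the form. After twisting, it is trivial or, for $\og$, equal to $\sgn$. In the second case every summand is isomorphic to its twist by $\sgn$, so it is $Z$ or $S^3$. This contradicts $\dim V\ge7$. Thus the form is invariant, and after a further twist $\Gb$ acts through $\mathrm{SO}(V)$. The possible summands are
\[\tg:\ 1,\,S^2;\qquad \og:\ 1,\,\sgn,\,Z,\,S^2,\,S^2\otimes\sgn;\qquad \yg:\ 1,\,S^2,\,W',\,U\otimes U',\,S^4 .\]
This excludes $\tg$. No proper nonzero submodule $V_1$ has even dimension and trivial determinant, because $\mathrm{SO}(V_1)\times\mathrm{SO}(V_1^\perp)$ would have maximal rank.

For $\yg$ it follows that there are two summands, both of odd dimension, and $\dim V\ge7$ leaves the two modules in (D). For $\og$, label each summand by $(\dim\bmod2,\det)\in(\Z/2\Z)^2$. No proper nonempty subfamily of labels has sum zero. Two summands have total dimension at most six, so there are exactly three, carrying the three nonzero labels. The total dimension is then even, hence at least eight. This forces $V=S^2\oplus Z\oplus(S^2\otimes\sgn)=S^2\oplus S^4$.
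\end{proof}

By induction on $\dim\g$, every $\rho(G)$ lies in a connected reductive subgroup of maximal rank whose simple factors have type $A_1,\dots,A_5$, $C_2$, $C_3$ or $D_4$.

\section{Extensions of Sums of Line Bundles}\label{sec:extensions}

Call a $\Gb$-equivariant vector bundle on $\cp$ \emph{split} if it is a direct sum of equivariant line bundles. The trivial bundle $V\otimes\mc O$ is not split for the modules of Theorem \ref{thm:primitive}. We will show that it is an extension of two split bundles. The method is to guess the two ends and to prove that a general extension between them is $V\otimes\mc O$.

Let $(\g,V)$ be as in Theorem \ref{thm:primitive}, so that $\g^G=0$. Let $\mc F$ and $\mc Q$ be split bundles, with $\mc Q=\mc F^*$ in cases (C) and (D). Let $\mc N\subset\sHom(\mc Q,\mc F)$ consist of all maps in case (A), the symmetric maps in case (C), and the alternating maps in case (D). Let $\mc L$ be the traceless part of $\sEnd\,\mc F\oplus\sEnd\,\mc Q$ in case (A), and $\mc L=\sEnd\,\mc F$ otherwise.

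A class $\xi\in H^1(\mc N)^{\Gb}$ is represented by an invariant cocycle for a cover by two $G$-stable affine sets. Gluing with this cocycle gives an equivariant extension
\[0\to\mc F\to E_\xi\to\mc Q\to0 .\]
In cases (C) and (D) it carries an invariant symplectic or symmetric form for which $\mc F$ is Lagrangian.

\begin{Lemma}\label{lem:generic}
Assume the following.
\begin{itemize}
\item[(i)] The bundle $\mc F\oplus\mc Q$ has degree $0$ and has the same weights as $V$ at every point.
\item[(ii)] $H^0(\mc N\otimes\mc K)=0$, and for some $\xi$ the map
\[H^0(\mc L\otimes\mc K)^{\Gb}\to H^1(\mc N\otimes\mc K)^{\Gb},\qquad\phi\mapsto[\phi,\xi],\]
is injective.
\end{itemize}
Then for general $\xi$ there is an equivariant isomorphism $E_\xi\cong V\otimes\mc O$, which is an isometry in cases (C) and (D).
\end{Lemma}
\begin{proof}
The connecting maps $\xi_d:H^0(\mc Q(d))\to H^1(\mc F(d))$ are linear in $\xi$. For all but finitely many $d\in\Z$ their source or target is zero. Choose $\xi$ such that every $\xi_d$ has the largest possible rank and the map in (ii) is injective. Write $E=E_\xi$. Let $\mc G\subset\sEnd\,E$ be the bundle of traceless endomorphisms in case (A), and of skew-adjoint endomorphisms otherwise. It is a direct summand of $\sEnd\,E$. Let $\mc P\subset\mc G$ be the stabiliser of $\mc F$. Then $\mc P/\mc N=\mc L$, and the trace form identifies $\mc P$ with $(\mc G/\mc N)^*$.

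\emph{Step 1: the map $H^1(\mc N)^{\Gb}\to H^1(\mc G)$ is zero.} Let $\eta\in H^1(\mc N)^{\Gb}$. We have $\eta_d(\ker\xi_d)\subset\mathrm{im}\,\xi_d$, since otherwise $\xi_d+t\eta_d$ would have larger rank for small $t\ne0$. The image of $\eta$ in $\mathrm{Ext}^1(E,E)$ induces the composite
\[H^0(E(d))\to H^0(\mc Q(d))\xrightarrow{\ \eta_d\ }H^1(\mc F(d))\to H^1(E(d)),\]
which is therefore zero for all $d$. In other words, this class restricts to zero along every map $\mc O(-d)\to E$. Forgetting the group, $E$ is a sum of line bundles by Grothendieck's theorem. So the class is zero.

\emph{Step 2: $H^1(\mc G)^{\Gb}=0$.} By Step 1 this space embeds in $H^1(\mc G/\mc N)^{\Gb}$, which is Serre dual to $H^0(\mc P\otimes\mc K)^{\Gb}$. Tensor the sequence $0\to\mc N\to\mc P\to\mc L\to0$ with $\mc K$. Its connecting map is the map in (ii), up to sign. Hence $H^0(\mc P\otimes\mc K)^{\Gb}=0$.

\emph{Step 3: $H^0(\mc G)^{\Gb}=0$.} By (i), the bundles $\mc G$ and $\g\otimes\mc O$ are $G$-equivariant, and their fibres at each point are isomorphic modules for the stabiliser. Both have degree $0$. By Riemann--Roch and the holomorphic Lefschetz formula \cite{AB}, the virtual $G$-module $H^0-H^1$ is the same for both. So $\dim H^0(\mc G)^{\Gb}-\dim H^1(\mc G)^{\Gb}=\dim\g^G=0$, and Step 2 applies.

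\emph{Step 4: $E\cong V\otimes\mc O$.} Let $E^{\ge d}$ be the sum of the summands of degree at least $d$ in a Grothendieck decomposition. This filtration is canonical, hence $\Gb$-stable. Consider the endomorphisms of $E$ that preserve it and act as $d$ on $E^{\ge d}/E^{>d}$ for each $d$. They form a nonempty $\Gb$-stable affine space, and they have trace $\deg E=0$. In cases (C) and (D) we have $(E^{\ge d})^\perp=E^{>-d}$, so this space is also stable under taking minus the adjoint. Averaging shows that it contains an invariant section of $\mc G$. By Step 3 this section is zero, so only $d=0$ occurs.

Thus $E=V'\otimes\mc O$ for a representation $V'$. Every element of $\Gb$ fixes a point of $\cp$, so (i) shows that $V'$ and $V$ have the same character. Over $\C$, isomorphic orthogonal or symplectic representations of a finite group are isometric.
\end{proof}

\begin{Proposition}\label{prop:extension}
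For each pair $(\g,V)$ in Theorem \ref{thm:primitive} there is an equivariant exact sequence
\[0\to\mc F\to V\otimes\mc O\to\mc Q\to0\]
in which $\mc F$ and $\mc Q$ are split, and all line bundle summands of $\sHom(\mc Q,\mc F)$ have degree at least $-|G|$. In cases (C) and (D) the subbundle $\mc F$ is Lagrangian.
\end{Proposition}
\begin{proof}
Suppose first that $\dim V=2$. Take a nonzero relatively invariant $V$-valued form of least degree $k$. It has no zeros, since we could otherwise divide by the common factor of its components. So it defines an equivariant line subbundle $\mc F$ of degree $-k$, and $\sHom(\mc Q,\mc F)$ has degree $-2k$. The number $k$ is the distance in the McKay graph from $V$ to the nearest one-dimensional representation \cite{M}. This is at most $n/2$ for the dihedral group of order $2n$, and at most $1$, $4$, $7$ for $\tg$, $\og$, $\yg$. Hence $2k\le|G|$.

For the other cases we apply Lemma \ref{lem:generic} to the data in Table \ref{tab:data}. There $\mc F=\bigoplus_j\mc O(-k_j)$, and $\mc Q=\mc O(l)$ in case (A), with a twist by $\sgn$ where indicated. The degree condition holds in every row. The table covers all remaining pairs except $(\mf{sl}_3,S^2)$ for $\tg$, and $\mf{sl}(S^3)$ and $\mf{sl}(S^5)$. For the first, restrict row 1 from $\og$ to $\tg$ and note that $4+6\le|\tg|$. For the others, use rows 6--8 and forget the form.

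\begin{table}[ht]
\caption{The two ends of the extensions.}\label{tab:data}
\centering
\medskip
\begin{tabular}{rllllll}\hline
&$G$&case&$V$&$(k_j)$&$l$&possible entries of $\phi$\\\hline
1&$\og$&(A)&$S^2$&$2,4^-$&$6^-$&none\\
2&$\yg$&(A)&$S^2$&$2,10$&$12$&none\\
3&$\yg$&(A)&$W'$&$6,10$&$16$&none\\
4&$\yg$&(A)&$U\otimes U'$&$6,8,12$&$26$&$\phi_{12}$\\
5&$\yg$&(A)&$S^4$&$4,8,10,12$&$34$&$\phi_{23},\phi_{34}$\\
6&$\og$&(C)&$S^3$&$3,7$&&none\\
7&$\yg$&(C)&$S^3$&$3,11$&&none\\
8&$\yg$&(C)&$S^5$&$5,9,13$&&none\\
9&$\og$&(D)&$S^2\oplus S^4$&$4^-,10^-,10,12$&&$\phi_{14},\phi_{34}$\\
10&$\yg$&(D)&$S^2\oplus S^4$&$16,22,28,30$&&$\phi_{14},\phi_{34}$\\
11&$\yg$&(D)&$W'\oplus S^4$&$16,26,28,30$&&$\phi_{14},\phi_{23},\phi_{34}$\\\hline
\end{tabular}
\end{table}

\emph{Condition (i).} The degree is $0$ in each row. The weights of $\mc F\oplus\mc Q$ are the $k_j$ and $-l$ in case (A), and the $\pm k_j$ otherwise, shifted by the weight of $\sgn$ where indicated. They agree with the weights of $V$ modulo $10,6,4$ for $\yg$ and modulo $8,6,4$ for $\og$, by direct comparison. For instance, in row 9 the shifted $k_j$ are
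\[(0,6,2,4)\bmod8,\qquad(4,4,4,0)\bmod6,\qquad(2,0,2,0)\bmod4,\]
and in each case their signed versions are the weights $\pm0,\pm2,\pm2,\pm4$ of $V$.

\emph{Condition (ii).} The bundle $\mc N\otimes\mc K$ is a sum of line bundles of negative degree, so it has no sections. An invariant section $\phi$ of $\mc L\otimes\mc K$ is a matrix whose entry $\phi_{ij}$ is a relative invariant of degree $k_j-k_i-2$, with character the product of the two twists. The degrees of the ground forms leave only the entries in the last column of the table. Each of them is a constant or a multiple of a ground form. So only rows 4, 5, 9, 10 and 11 need attention.

By Serre duality, the invariant part of $H^1(\mc O(-n))$, twisted or not, is dual to the space of relative invariants of degree $n-2$ with the corresponding character. Fix a nonzero vector $u\in\C^2$ over a nonexceptional point, so that no ground form vanishes at $u$. Let each component $\xi_i$ in case (A), and each $\xi_{ij}=-\xi_{ji}$ with $i<j$ in case (D), be evaluation at $u$. Suppose $[\phi,\xi]=0$.

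In case (A), the $i$-th component of $[\phi,\xi]$ is the functional $f\mapsto f(u)\sum_j\phi_{ij}(u)$ on invariants of degree $k_i+l$. In the rows of $\phi$ that can be nonzero these degrees are $32$, $42$ and $44$. Each is the degree of a monomial in ground forms, and each such row of $\phi$ has a single entry. Hence $\phi=0$.

In case (D) we have $[\phi,\xi]=\phi\xi+\xi\phi^{t}$. Its components at $(2,4)$, $(2,3)$ and $(1,3)$ are evaluation at $u$ multiplied by
\[\phi_{23}(u),\qquad\phi_{34}(u),\qquad\phi_{34}(u)-\phi_{14}(u)\]
respectively. They are functionals on relative invariants of degree $k_i+k_j$. These degrees are $(22^-,20^-,14^-)$ in row 9, $(52,50,44)$ in row 10, and $(56,54,44)$ in row 11. Each is realised, with the required character, by a monomial in ground forms. So the three numbers vanish, and $\phi=0$.
\end{proof}

\section{Cartan Subalgebras of Minimal Degree}\label{sec:cartan}

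\begin{Definition}
A \emph{Cartan subspace} of $\alia$ is a $\C$-subspace $\mf c$ such that each evaluation map $\ev_p:\mf c\to\g$, $p\notin\Gamma$, is an isomorphism onto a Cartan subalgebra, and all these maps are conjugate under $H$.
\end{Definition}

The roots, viewed as linear forms on $\mf c$, are then independent of $p$. We will see in Section \ref{sec:normal} that $T\mf c$ is a constant spectrum Cartan subalgebra in the sense of \cite{KLS}. For $V=U$, the splitting in the next proof is the one underlying Knibbeler's intertwiner \cite{K}.

\begin{Theorem}\label{thm:cartan}
For every homomorphism $\rho:G\to\Int(\g)$ and every orbit $\Gamma$, the space $\alia^1$ contains a Cartan subspace.
\end{Theorem}
\begin{proof}
We use induction on $\dim\g$. Suppose that $\rho(G)$ lies in a proper connected reductive subgroup of maximal rank, with Lie algebra $\mf z\oplus\mf k_1\oplus\dots\oplus\mf k_r$. The group $G$ acts trivially on the centre $\mf z$ and by inner automorphisms on each simple ideal $\mf k_j$. Let $\mf c_j$ be a Cartan subspace for $\mf k_j$ with poles bounded by $D$. Then $\mf z\oplus\mf c_1\oplus\dots\oplus\mf c_r$ is a Cartan subspace for $\g$ with the same bound.

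Now let $\rho$ be primitive, and take the sequence of Proposition \ref{prop:extension}, with projection $q:V\otimes\mc O\to\mc Q$. Consider the meromorphic splittings $s$ of $q$ which are locally of the form $s_0+t$, with $s_0$ a regular splitting and $t$ a section of $\sHom(\mc Q,\mc F)(D)$. They form a torsor under this last sheaf. As $\deg D=|G|$, the sheaf is a sum of line bundles of nonnegative degree, so its $H^1$ vanishes. Hence a global $s$ exists, and by averaging we may take it equivariant.

In cases (C) and (D) we also make the image of $s$ isotropic. Define $b:\mc Q\to\mc F$ by $\langle by,sy'\rangle=\langle sy,sy'\rangle$. Since $\mc F$ is isotropic, the expression $\langle sy,sy'\rangle$ has no term quadratic in $t$. So the poles of $b$ are bounded by $D$. The splitting $s-\frac12b$ is equivariant and has isotropic image, and we take it as our $s$.

Let $A_{\mc F}$ and $A_{\mc Q}$ act by constant scalars on the line bundle summands of $\mc F$ and $\mc Q$. In case (A) we require total trace zero, and otherwise $A_{\mc Q}=-A_{\mc F}^{t}$. The endomorphism
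\[A_{\mc F}\circ(1-sq)+s\circ A_{\mc Q}\circ q\]
of $V\otimes\mc O$ is equivariant and takes values in $\g$. It is affine in $s$, so its poles are bounded by $D$. These endomorphisms form a subspace $\mf c\subset\alia^1$.

Near any $p\notin\Gamma$, trivialising the line bundles gives a holomorphic family of bases of $V$, hyperbolic in cases (C) and (D). In these bases $\mf c$ is the standard constant algebra of diagonal matrices. So $\ev_p$ is an isomorphism onto a Cartan subalgebra, and its $H$-conjugacy class is locally constant in $p$. The set $\cp\setminus\Gamma$ is connected, so $\mf c$ is a Cartan subspace.
\end{proof}

\section{Automorphic Lie Algebras in Normal Form}\label{sec:normal}

Let $\mf c$ be a Cartan subspace, with root system $\Phi\subset\mf c^*$ and coroots $h_\alpha\in\mf c$. For $p\notin\Gamma$ let $\g_\alpha(p)$ be the root space relative to $\ev_p\mf c$. Write $\pi_\alpha(p)$ for the projection onto it along the Cartan subalgebra and the other root spaces.

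\begin{Lemma}\label{lem:projector}
The map $\pi_\alpha$ is rational and equivariant. If $\mf c\subset\alia^1$, its poles are bounded by $4D$, and by $2D$ when $\g=\mf{sl}_n$.
\end{Lemma}
\begin{proof}
It suffices to find a polynomial of degree four on $\mf c^*$ that vanishes on $\Phi\cup\{0\}$ except at $\alpha$. Indeed, a multiple of $\pi_\alpha$ is obtained by substituting $\ad(h)$ for each linear function $h\in\mf c$.

Put $t(\beta)=\beta(h_\alpha)$. If $\alpha$ is long, or if all roots have the same length, take $t(t+2)(t^2-1)$. If $\alpha$ is short, normalise $|\alpha|^2=1$ and let $r$ be the squared length of a long root. Then $t\in\{0,\pm1\}$ on short roots other than $\pm\alpha$, and $t\in\{0,\pm r\}$ on long roots. So we can take
\[t(t+2)\big((r+1)(|\beta|^2-1)-(t^2-1)\big).\]
For $\mf{sl}_n$ we have $\pi_\alpha(x)=e_ixe_j$, where $e_i$ and $e_j$ are idempotents in $\mf c+\C\,\mathrm{Id}$.
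\end{proof}

Let $\Omega'$ index the exceptional orbits other than $\Gamma$. For $i\in\Omega'$ let $\zeta_i$ be the derivative of $\theta_i$ at $p_i$. The automorphism $\rho(\theta_i)$ fixes $\ev_{p_i}\mf c$ pointwise. So it acts on $\g_\alpha(p_i)$ by a scalar
\[\zeta_i^{a_i(\alpha)},\qquad0\le a_i(\alpha)<\nu_i .\]
Put $a_i(0)=0$. The function $a_i$ is additive modulo $\nu_i$, and it is determined up to the Weyl group by the conjugacy class of $\rho(\theta_i)$. Define
\begin{equation}\label{eq:cocycle}
\omega^2_i(\alpha,\beta)=\frac{a_i(\alpha)+a_i(\beta)-a_i(\alpha+\beta)}{\nu_i}\in\{0,1\}.
\end{equation}
This is a symmetric $2$-cocycle on $\Phi\cup\{0\}$, of the kind that describes the local structure in \cite{DKL}. Fix a nonexceptional point $p_0\notin\Gamma$. Let $\mathbb I_i\in T$ be the function with divisor $\nu_i\Gamma_i-D$ and $\mathbb I_i(p_0)=1$, and write $\mathbb I^{\omega^2}=\prod_{i\in\Omega'}\mathbb I_i^{\omega^2_i}$.

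\begin{Theorem}\label{thm:main}
Let $\g$ be simple of rank $N$, let $\rho:G\to\Int(\g)$ be a homomorphism, and let $\Gamma$ be any orbit. Then $\alia$ has a basis over $T$ consisting of elements
\[h_1,\dots,h_N\in\alia^1,\qquad x_\alpha\in\alia^5\quad(\alpha\in\Phi),\]
where the $h_j$ are the simple coroots of a Cartan subspace, with brackets
\begin{align*}
[h_j,h_k]&=0,&[h_j,x_\alpha]&=\alpha(h_j)x_\alpha,\\
[x_\alpha,x_{-\alpha}]&=\mathbb I^{\omega^2(\alpha,-\alpha)}h_\alpha,&[x_\alpha,x_\beta]&=\epsilon(\alpha,\beta)\,\mathbb I^{\omega^2(\alpha,\beta)}x_{\alpha+\beta}\quad(\alpha+\beta\in\Phi),
\end{align*}
and $[x_\alpha,x_\beta]=0$ if $\alpha+\beta\notin\Phi\cup\{0\}$. Here $\epsilon$ gives the structure constants of a Chevalley basis of $\g$, and $\omega^2$ is the cocycle \eqref{eq:cocycle}. For $\g=\mf{sl}_n$ one has $x_\alpha\in\alia^3$.
\end{Theorem}
\begin{proof}
Take $\mf c\subset\alia^1$ from Theorem \ref{thm:cartan}. An element of $\alia$ with values in $\ev_p\mf c$ has regular invariant coordinates with respect to the $h_j$. Hence
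\[\alia=\bigoplus_jTh_j\oplus\bigoplus_{\alpha\in\Phi}\pi_\alpha\alia .\]
Each $\pi_\alpha\alia$ is finitely generated and torsion free over $T=\C[z]$. It is nonzero because $\ev_{p_0}\alia=\g$, and any two of its elements are proportional over $\C(z)$. So it has a free generator $x_\alpha$.

At a point $p\notin\Gamma$ the order of vanishing of $x_\alpha$ is less than the order of the stabiliser of $p$. Otherwise $x_\alpha/(z-z(p))$ would lie in $\pi_\alpha\alia$. At $p_i$, equivariance of the leading Taylor coefficient shows that this order is congruent to $a_i(\alpha)$ modulo $\nu_i$. Thus the divisor of zeros of $x_\alpha$ outside $\Gamma$ is $\sum_{i\in\Omega'}a_i(\alpha)\Gamma_i$.

Scale the $x_\alpha$ so that their values at $p_0$ belong to a Chevalley basis. If $\alpha+\beta\in\Phi$ then $[x_\alpha,x_\beta]=\epsilon(\alpha,\beta)fx_{\alpha+\beta}$, with $f\in T$ and $f(p_0)=1$. At every $p\notin\Gamma$, nonzero vectors in $\g_\alpha(p)$ and $\g_\beta(p)$ have nonzero bracket. So the zeros of $f$ outside $\Gamma$ are $\sum_i\nu_i\omega^2_i(\alpha,\beta)\Gamma_i$, and $f=\mathbb I^{\omega^2(\alpha,\beta)}$. The same argument applies to $\beta=-\alpha$, with $h_\alpha$ in place of $x_{\alpha+\beta}$. The other brackets are clear.

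It remains to bound the degree. Let $v_\alpha$ be a $\g$-valued form without zeros on $\cp$ that spans $\g_\alpha(p)$ for all $p\notin\Gamma$, and let $n_\alpha\ge0$ be its degree. If $x_\alpha$ has poles of order $r_\alpha$ on $\Gamma$, then counting zeros and poles gives
\begin{equation}\label{eq:count}
r_\alpha|\Gamma|=n_\alpha+\sum_{i\in\Omega'}a_i(\alpha)|\Gamma_i| .
\end{equation}
In terms of the Killing form $\kappa$ of $\g$,
\[\pi_\alpha=\frac{v_\alpha\,\kappa(v_{-\alpha},\,\cdot\,)}{\kappa(v_\alpha,v_{-\alpha})}.\]
The numerator has no zeros, so the polar divisor of $\pi_\alpha$ has degree $n_\alpha+n_{-\alpha}$. Lemma \ref{lem:projector} gives $n_\alpha\le e|G|$, with $e=4$ in general and $e=2$ for $\mf{sl}_n$. By \eqref{eq:RH}, the sum in \eqref{eq:count} is at most
\[\sum_{i\in\Omega'}\big(|G|-|\Gamma_i|\big)=|G|+|\Gamma|-2 ,\]
whether or not $\Gamma$ is exceptional. Hence $r_\alpha<(e+1)\nu+1$, which means $x_\alpha\in\alia^{e+1}$.
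\end{proof}

Allowing poles in finitely many further orbits replaces $T$ and $\alia$ by their localisations, so the same elements remain a basis. Together with \cite[Corollary 7.8]{KLS}, which says that a hereditary algebra has an inner reduction group, this gives the following.

\begin{Corollary}
An Automorphic Lie Algebra defined by an embedding $\rho:G\to\mathrm{Aut}(\g)$ is hereditary if and only if $\rho(G)\subset\Int(\g)$. In that case it has a constant spectrum Cartan subalgebra with generators of degree at most $|G|$, whose poles lie in any one prescribed orbit of poles.
\end{Corollary}

\begin{Proposition}\label{prop:sharp}
Let $\rho$ be inner.
\begin{itemize}
\item[(i)] The space $\alia^0$ contains a Cartan subspace if and only if $\rho(G)$ lies in a torus. For all other $\rho$, the least $m$ such that $\alia^m$ contains one is exactly $1$.
\item[(ii)] Let $\g=\mf{sl}_2$, let $G$ be noncyclic, $\rho$ injective and $\Gamma$ nonexceptional. Then no Chevalley normal form has both root vectors in $\alia^2$.
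\end{itemize}
\end{Proposition}
\begin{proof}
For (i), note that $\alia^0=\g^G$, and that the centraliser in $H$ of a Cartan subalgebra is a maximal torus.

For (ii), let $h,x_\alpha,x_{-\alpha}$ be a normal form, so that $\C h$ is a Cartan subspace. By (i), $h$ has a pole. Since $\det h$ is constant, the leading coefficient of $h$ at the pole is a nonzero nilpotent $y$, and $\ad(y)^2\ne0$. So $\pi_\alpha=\frac18\ad(h)(\ad(h)+2)$ has poles of order at least two on $\Gamma$, and $n_\alpha+n_{-\alpha}\ge2|G|$. Moreover $a_i(\alpha)+a_i(-\alpha)=\nu_i$ for each of the three exceptional orbits, because $\rho(\theta_i)\ne1$. Now \eqref{eq:count} gives $r_\alpha+r_{-\alpha}\ge5$.
\end{proof}

\section{Concluding Remarks}

The functions with poles bounded by $D$ form the sum of the trivial and the regular representation of $G$. So $\dim\alia^1=\dim\g+\dim\g^G$, and Theorem \ref{thm:cartan} confines the search for a Cartan subalgebra to a space at most twice as large as $\g$. Once it is found, the root vectors follow by linear algebra in $\alia^5$.

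Two finer questions are not settled here. First, the best uniform bound for the root vectors is $3|G|$, $4|G|$ or $5|G|$, and we have determined it only for the family $\mf{sl}_n$. Second, we have measured poles in multiples of $D$. On an exceptional orbit this allows poles of order $\nu$. Smaller orders suffice for some actions, and we have not determined the least one.

\appendix
\section{Torsions with Small Fixed Point Algebras}

Let $m_0,\dots,m_N$ be the marks of the extended Dynkin diagram of $\g$. The conjugacy classes of elements $\theta\in H$ with $\theta^n=1$ correspond to the tuples of nonnegative integers $(s_j)$ with $\sum m_js_j=n$, modulo the diagram symmetries given by the centre of the simply connected group. The algebra $\g^\theta$ is reductive of rank $N$, and its Dynkin diagram consists of the nodes with $s_j=0$. The classes of the lifts of $\theta$ to the simply connected group correspond to the individual tuples in its orbit. See \cite[Chapter 8]{Kac} and \cite{R}.

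Listing the tuples for $n\le5$ gives Table \ref{tab:kac}. Each entry shows the minimal dimension $\delta_n$, followed by the root system of $\g^\theta$ for each class that attains it. A tilde marks short roots, and $(\times2)$ indicates two classes.

\begin{table}[ht]
\caption{Minimal fixed point algebras in exceptional types.}\label{tab:kac}
\centering
\medskip
\small
\begin{tabular}{llllll}\hline
&$\dim\g$&$n=2$&$n=3$&$n=4$&$n=5$\\\hline
$G_2$&$14$&$6$: $A_1\tilde A_1$&$4$: $\tilde A_1$&$4$: $A_1$, $\tilde A_1$&$4$: $A_1(\times2)$, $\tilde A_1(\times2)$\\
$F_4$&$52$&$24$: $A_1C_3$&$16$: $A_2\tilde A_2$&$12$: $A_1\tilde A_2$&$12$: $A_1\tilde A_2(\times2)$, $A_2\tilde A_1(\times2)$, $B_2$\\
$E_6$&$78$&$38$: $A_1A_5$&$24$: $A_2^3$&$20$: $A_1A_2^2$, $A_1A_3$&$16$: $A_1^2A_2(\times2)$\\
$E_7$&$133$&$63$: $A_7$&$43$: $A_2A_5$&$33$: $A_1A_3^2$, $A_2A_4$&$27$: $A_1A_2A_3(\times2)$\\
$E_8$&$248$&$120$: $D_8$&$80$: $A_8$&$60$: $A_3D_5$&$48$: $A_4^2$\\\hline
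\end{tabular}
\end{table}

For example, $F_4$ has marks $(1,2,3,4,2)$. For $n=5$ the dimension $12$ is attained by
\[(2,0,1,0,0),\quad(0,1,1,0,0),\quad(1,0,0,1,0),\quad(0,0,1,0,1),\quad(1,1,0,0,1),\]
and the remaining tuples give dimension $22$ or $52$. In type $E$ the columns $n=2,3,5$ agree with \cite[1.10]{Lu}.

The adjoint groups $G_2$, $F_4$ and $E_8$ are simply connected. In $E_6$ the class $A_2^3$, and in $E_7$ the class $A_7$, is given by a single node that is fixed by all diagram symmetries. So its preimage in the simply connected group is one conjugacy class, as required in Lemma \ref{lem:rigid}.

\end{document}
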